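\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\VaR}{\mathit{VaR}}
\newcommand{\ES}{\mathit{ES}}
\newcommand{\EL}{\mathit{EL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Credit Risk Contributions in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that in CreditRisk$^+$ the contributions of all obligors to
$\VaR$ (Value-at-Risk) and $\ES$ (Expected Shortfall) can be computed to any
accuracy without tabulating the loss distribution. Up to logarithmic factors,
the cost is the size of the input plus the sum of the largest exposures of the
segments. The loss quantile enters only through its logarithm. Under the Strong
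Exponential Time Hypothesis, this cost is essentially optimal.
\end{abstract}

\section{Introduction}

A bank that steers its loan book by risk contributions has to recompute them
whenever the book changes. The contributions to $\VaR$ and $\ES$ are expensive,
because they depend on the loss distribution at a high quantile $q$. In a large
book, $q$ is many times the largest exposure, and it keeps growing with the
number of loans. We ask whether the work has to grow with it.

For the CreditRisk$^+$ model \citep{CR97}, \citet{KT02} expressed both kinds of
contributions by loss distributions in which the shape parameter of one segment
is raised by one \citep[see also][]{HT02}. With $N$ segments, this takes $N+1$
runs of the \citet{Panjer81} recursion up to $q$. Later work has made the
recursions stable \citep{Giese03,HRS04,GSW10} or replaced them by the fast
Fourier transform (FFT; \citealp{Reiss03,EF09,BCM23}). All these methods
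tabulate at least $q$ numbers per run, so that $(N+1)\,q$ operations remain even
with the FFT. Saddlepoint methods and numerical inversion avoid the tables
\citep{MTB01,LS09,HK21,BW26}, but we know of no bound for them that guarantees a
prescribed accuracy on every portfolio at a lower cost.

This paper removes the linear dependence on $q$. Let $K$ be the number of
non-zero factor loadings, and let $d$ be the sum over the segments of their
largest exposures. We give a deterministic algorithm that computes the $\VaR$-
and $\ES$-contributions of all obligors in
\begin{equation}\label{eq:cost}
 (K+d)\,B^{O(1)}
\end{equation}
bit operations, where $B$ counts the digits of the parameters and of the
required accuracy. For fixed exposure bands, the dependence on $q$ thus drops
from $q$ to a power of $\log q$. The result holds for arbitrary segment
volatilities and extends to two standard models with correlated segments. We
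also prove a matching conditional lower bound. If $m$ is the largest exposure,
then $d\le(N+1)m$, and $d$ in \eqref{eq:cost} cannot be replaced by
$(Nm)^{1-\xi}$ for any $\xi>0$.

The closest results that we know come from computer algebra. If all shape
parameters $\alpha_j$ are integers and there is no idiosyncratic risk, the
generating function of the loss is rational. One coefficient can then be found
in $O(\log q)$ polynomial multiplications \citep{BM21}, but the degree of the
polynomials grows linearly with the $\alpha_j$. In general, the method of
\citet{CC88} needs about $\sqrt q$ arithmetic operations times a polynomial in
$d$. For independent summands without gamma mixing, Fourier methods have been
used for learning \citep{DKS16} and for approximate counting \citep{CMMZ26}. They
do not directly apply here, since a gamma factor can make the characteristic
function decay arbitrarily slowly.

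Sections \ref{sec:model} and \ref{sec:effort} describe the model and state the
main result, Theorem \ref{th:main}. The $\VaR$- and $\ES$-contributions are
derived from it in Sections \ref{sec:var} and \ref{sec:es}, and correlated
segments are treated in Section \ref{sec:corr}. Section \ref{sec:lower} gives
the lower bound and Section \ref{sec:example} an example. The two longer proofs
are in the appendices.

\section{CreditRisk$^+$ in Brief}\label{sec:model}

Obligor $A$ has an integer exposure $\nu_A\ge1$, a default probability $p_A>0$
and loadings $\omega_{A0},\dots,\omega_{AN}\ge0$ with sum one. We write
$\lambda_{Aj}=p_A\omega_{Aj}$. The factors $S_1,\dots,S_N$ are independent and
gamma distributed with mean $1$ and variances $1/\alpha_j$. The constant $S_0=1$
stands for idiosyncratic risk. Given the factors, the default numbers $I_A$ are
independent Poisson variables with means $\sum_j\lambda_{Aj}S_j$. The portfolio
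loss is
\[
 L=\sum_A\nu_AI_A .
\]
For $|z|\le1$ put
\[
 U_j(z)=\sum_A\lambda_{Aj}\,(1-z^{\nu_A})\quad(j\ge0),\qquad
 f_j=1+\frac{U_j}{\alpha_j}\quad(j\ge1).
\]
Since $\E[z^L\mid S]=\exp(-\sum_jS_jU_j)$, the generating function of $L$ is
\begin{equation}\label{eq:G}
 G=\exp\Bigl(-U_0-\sum_{j=1}^N\alpha_j\log f_j\Bigr).
\end{equation}
Let $h_0=1$ and $h_j=1/f_j$ for $j\ge1$. Denote by $F_j$ the distribution
function with probability generating function $h_jG$. Thus $F=F_0$ is the
distribution function of $L$, and $F_j$ arises from it by raising the exponent
$\alpha_j$ in \eqref{eq:G} by one. As $h_j$ is itself a probability generating
function, we have $F_j\le F$.

The Poisson assumption gives
$\E[I_Az^L\mid S]=z^{\nu_A}\sum_j\lambda_{Aj}S_j\,\E[z^L\mid S]$, and the gamma
assumption gives $\E[S_jz^L]=h_jG$. Comparing coefficients, we obtain the
identity of \citet{KT02} in cumulative form:
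\begin{equation}\label{eq:KT}
 \E\bigl[I_A\one_{\{L\le s\}}\bigr]=\sum_{j=0}^N\lambda_{Aj}\,F_j(s-\nu_A)
 \qquad(s\in\mathbb Z).
\end{equation}
Our task is to evaluate its right-hand side quickly.

\section{How to Measure Effort}\label{sec:effort}

The input consists of the $K$ non-zero intensities $\lambda_{Aj}$, the
exposures, the $\alpha_j$ and a confidence level $\delta\in(0,1)$. All are
rational, with numerators and denominators below $2^b$. No segment $j\ge1$ is
empty. We put
\[
 m_j=\max\{\nu_A:\lambda_{Aj}>0\},\qquad d=m_0+m_1+\dots+m_N,
\]
with $m_0=1$ if there is no idiosyncratic risk. For a tolerance
$\varepsilon\in(0,\frac12]$ let
\[
 B=b+\log_2K+\log_2(1/\varepsilon).
\]
The numbers $d$, $\EL=\E[L]$, $\E[I_A^2]$, $1/p_A$ and $1/(1-\delta)$ are all at
most $2^{O(B)}$. We count bit operations on a random access machine, so that
rounding errors are part of the analysis. Outside Section \ref{sec:lower} and
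its proof, all constants implied by $O(\cdot)$ are absolute.

At a loss level $t$, Equation \eqref{eq:KT} involves only a window of about
$m_j$ values of each $F_j$. These windows can be computed without the values
that precede them.

\begin{theorem}\label{th:main}
For any integer $t\ge0$, the numbers
\[
 F_j(t-\nu),\qquad 0\le j\le N,\quad 0\le\nu\le m_j+1,
\]
can be computed deterministically, with absolute error at most $\varepsilon$, in
a total of $(K+d)\,\bigl(B+\log_2(t+2)\bigr)^{O(1)}$ bit operations.
\end{theorem}

Exposures above $t$ may be replaced by $t+1$ without changing these numbers.
Hence the bound never exceeds that of the FFT by more than the logarithmic
factor.

The proof is given in Appendix \ref{app:main}. It writes $F_j(s)$ as a Fourier
integral of $h_je^{-\Psi}$, where $\Psi$ is essentially $-\log G$. Resolving the
oscillations of the integrand on a grid would take about $t$ points. Instead we
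use two facts. First, $\Psi$ is close to a piecewise polynomial with only
$d\,B^{O(1)}$ pieces. Second, $L$ is infinitely divisible, and this forces the
phase $\Im\Psi$ to be almost linear wherever $e^{-\Psi}$ is not negligible.
Linear phases can be integrated in closed form, however fast they oscillate.

\section{Computing the Contributions to Value-at-Risk}\label{sec:var}

Let $q=\VaR_\delta=\min\{s:F(s)\ge\delta\}$. The contribution of obligor $A$ is
$C_A^{(\VaR_\delta)}=\nu_A\E[I_A\mid L=q]$. By \eqref{eq:KT},
\begin{equation}\label{eq:var}
 C_A^{(\VaR_\delta)}=\nu_A\,
 \frac{\sum_j\lambda_{Aj}\bigl(F_j(q-\nu_A)-F_j(q-\nu_A-1)\bigr)}{F(q)-F(q-1)} .
\end{equation}
Since $q$ is a step function of $\delta$, the precision needed to find it
depends on the \emph{margin}
\[
 \Delta=\min\{F(q)-\delta,\ \delta-F(q-1)\}.
\]
The same is true of the recursive and FFT methods. The margin vanishes only if
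$\delta$ is a value of $F$, and the levels $\delta\le\delta_0$ with $\Delta<u$
form a set of measure at most $2u\,(\VaR_{\delta_0}+2)$.

\begin{theorem}\label{th:var}
If $\Delta>0$, then $q$ can be computed exactly, and all $\VaR$-contributions
with absolute error at most $\varepsilon$, in
$(K+d)\,\bigl(B+\log_2(1/\Delta)\bigr)^{O(1)}$ bit operations. The margin need
not be known in advance.
\end{theorem}

To see this, put $t^*=K\,2^{3b+1}$. As $\EL\le K2^{2b}$, Markov's inequality
gives $1-F(t^*)\le(1-\delta)/2$. Fix $\varepsilon'\le2^{-b-1}$, and let
$\widetilde F$ denote values of $F$ computed by Theorem \ref{th:main} with error
at most $\varepsilon'$, where $\widetilde F(-1)=0$. Then
$\widetilde F(-1)<\delta\le\widetilde F(t^*)$. Bisection, with $O(B)$
evaluations, finds an integer $s\in[0,t^*]$ such that
\begin{equation}\label{eq:bisect}
 \widetilde F(s-1)<\delta\le\widetilde F(s).
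\end{equation}
If $\widetilde F(s-1)+2\varepsilon'<\delta<\widetilde F(s)-2\varepsilon'$, then
$s=q$ and $\Delta>\varepsilon'$. Otherwise we square $\varepsilon'$ and repeat.
The check succeeds as soon as $\varepsilon'<\Delta/3$. Starting from
$\varepsilon'=2^{-b-1}$, we therefore stop with
$\varepsilon'\ge\min\{2^{-b-1},\Delta^2/9\}$.

The denominator in \eqref{eq:var} is at least $2\Delta>2\varepsilon'$. One more
application of Theorem \ref{th:main}, with $t=q$ and tolerance
$\varepsilon\varepsilon'2^{-O(B)}$, thus determines all ratios \eqref{eq:var} to
within $\varepsilon$. Their numerators have $K$ terms altogether. This proves
Theorem \ref{th:var}.

\section{Computing the Contributions to Expected Shortfall}\label{sec:es}

\citet{KT02} work with the contributions $\nu_A\E[I_A\mid L>q]$. The coherent
measure $\ES_\delta=(1-\delta)^{-1}\int_\delta^1\VaR_u\,du$ also takes the atom
at $q$ into account \citep{AT02}. It is the sum of the contributions
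\begin{equation}\label{eq:es}
 C_A^{(\ES_\delta)}=\frac{\nu_A}{1-\delta}
 \Bigl(\E\bigl[I_A\one_{\{L>q\}}\bigr]+(F(q)-\delta)\,\E[I_A\mid L=q]\Bigr).
\end{equation}
For this version no margin is needed.

\begin{theorem}\label{th:es}
For every $\delta$, the value $\ES_\delta$ and all contributions \eqref{eq:es}
can be computed with relative error at most $\varepsilon$ in $(K+d)\,B^{O(1)}$
bit operations. If $\Delta>0$, all numbers $\nu_A\E[I_A\mid L>q]$ can be
computed with relative error at most $\varepsilon$ within the bound of Theorem
\ref{th:var}.
\end{theorem}

We first note that \eqref{eq:KT} and $F_j\le F$ imply
\begin{equation}\label{eq:low}
 \E\bigl[I_A\one_{\{L>q\}}\bigr]\ge p_A\bigl(1-F(q-1)\bigr)\ge p_A(1-\delta).
\end{equation}
By the Cauchy--Schwarz inequality,
$\Pr[L>q]\ge p_A^2(1-\delta)^2/\E[I_A^2]\ge2^{-O(B)}$. Once $q$ is known, the
second assertion therefore follows from \eqref{eq:KT} and Theorem \ref{th:main}.

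For the first assertion, let $W$ be uniform on $(0,1)$ and independent of all
other variables. Then $V=(1-W)F(L-1)+WF(L)$ is uniform, too. Put
$M_A(u)=\E[I_A\one_{\{V>u\}}]$. For every integer $s\ge0$ and every
$\theta\in[0,1]$,
\begin{equation}\label{eq:M}
 M_A\bigl((1-\theta)F(s)+\theta F(s-1)\bigr)
 =\E\bigl[I_A\one_{\{L>s\}}\bigr]+\theta\,\E\bigl[I_A\one_{\{L=s\}}\bigr].
\end{equation}
In particular, $C_A^{(\ES_\delta)}=\nu_AM_A(\delta)/(1-\delta)$, and
$M_A(\delta)\ge p_A(1-\delta)$ by \eqref{eq:low}.

Now take $s$ as in \eqref{eq:bisect}, and choose $\theta\in[0,1)$ with
$(1-\theta)\widetilde F(s)+\theta\widetilde F(s-1)=\delta$. The argument
$\delta'$ of $M_A$ in \eqref{eq:M} then satisfies
$|\delta'-\delta|\le\varepsilon'$, and so
\[
 |M_A(\delta')-M_A(\delta)|\le\bigl(\varepsilon'\,\E[I_A^2]\bigr)^{1/2}.
\]
For a suitable $\varepsilon'=2^{-O(B)}$, this is at most
$\varepsilon p_A(1-\delta)/2$ for all $A$. The right-hand side of \eqref{eq:M}
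can be evaluated to the same accuracy by \eqref{eq:KT} and Theorem \ref{th:main}
with $t=s$. This gives the contributions. Since they are positive, their sum has
relative error at most $\varepsilon$ as well.

\section{Extension to Correlated Segments}\label{sec:corr}

\citet{KT02} treat correlated segments by matching moments, and they point out
that this loses information. Two later models keep the correlations explicit.

In the common background vector model of \citet{FD11}, each $S_j$ is a
non-negative linear combination of independent gamma variables. Taking these
variables as the factors leads back to Section \ref{sec:model}. Theorems
\ref{th:main}--\ref{th:es} apply, with $K$ and $d$ referring to the new
loadings.

In the compound gamma model of \citet{Giese03}, there is a common gamma variable
$S_*$ with mean $1$ and variance $1/\alpha_*$. Given $S_*$, the $S_j$ are
independent and gamma distributed with shapes $\alpha_jS_*$ and scales
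$1/\alpha_j$. Distinct factors then have covariance $1/\alpha_*$. Conditioning
on $S_*$ gives
\begin{equation}\label{eq:giese}
 G=e^{-U_0}f_*^{-\alpha_*},\qquad
 f_*=1+\frac1{\alpha_*}\sum_{j=1}^N\alpha_j\log f_j .
\end{equation}
Differentiation with respect to $U_j$ shows that $\E[S_jz^L]=G/(f_jf_*)$ for
$j\ge1$. We let $F_j$ be the distribution function with this generating
function, and count $\alpha_*$ as part of the input.

\begin{theorem}\label{th:corr}
Theorems \ref{th:main}--\ref{th:es} also hold in the compound gamma model.
\end{theorem}

Indeed, \eqref{eq:KT} remains valid, and $F_j\le F$ because $1/(f_jf_*)$ is a
probability generating function. Sections \ref{sec:var} and \ref{sec:es}
therefore carry over unchanged. The modification needed for Theorem
\ref{th:main} is given at the end of Appendix \ref{app:main}.

\section{Limits to Further Acceleration}\label{sec:lower}

The term $K$ in \eqref{eq:cost} is needed to read the input. The term $d$ may be
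much larger, since it can be of order $Nm$, where $m=\max_A\nu_A$. One might
hope to remove the factor $N$, or to reduce the dependence on $m$. Both would
contradict the Strong Exponential Time Hypothesis (SETH). This is the unproved
but standard assumption that for every $\xi>0$ there is a $k$ such that $k$-SAT
with $n$ variables cannot be solved in time $O(2^{(1-\xi)n})$.

\begin{theorem}\label{th:lower}
Assume SETH and let $\gamma,\xi>0$. Then no algorithm computes the $99\%$
$\VaR$-contribution of a given obligor, with absolute error $\varepsilon$, in
\[
 \bigl(K+(Nm)^{1-\xi}\bigr)\,B^{O(1)}
\]
operations. This remains true for portfolios with independent segments,
$\Delta\ge0.003$, and either $N=1$ or $N^\gamma\le m\le CN^\gamma$, where $C$ is
a suitable constant depending on $\gamma$ and $\xi$. The same holds for
computing the $\ES$-contributions of a given obligor at the two levels $99\%$
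and $99.1\%$ with relative error $\varepsilon$.
\end{theorem}

The proof, in Appendix \ref{app:lower}, encodes one Subset Sum problem in each
segment. It uses very volatile segments and a tolerance that is polynomially
small in the size of the problem. It is a worst-case statement and does not
exclude faster methods for special portfolios or for rough accuracy.

\section{Example}\label{sec:example}

The sample portfolio of \citet{KT02} has eight classes of identical obligors in
two segments, with $m_1=1$ and $m_2=2000$. Consider their case of independent
segments, with factor variances $0.16$ and $0.56$, and multiply the number of
obligors in every class by an integer $c$. Identical obligors can be merged by
adding their intensities, and they share the resulting contribution equally.
Hence $K=8$ and $d=2002$ for every $c$, while $b$ grows like $\log c$.

On the other hand, the data of the portfolio give $\EL=682.5\,c$ and
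\[
 \operatorname{var}[L]=(0.16\cdot150^2+0.56\cdot532.5^2)\,c^2+79\,400\,c
 \le(492\,c)^2 .
\]
By Cantelli's inequality,
$\VaR_{0.99}\ge\EL-492\,c/\sqrt{99}\ge633\,c$. A method that tabulates the loss
distribution thus needs at least $633\,c$ steps per run. The bound of Theorem
\ref{th:es} is a power of $\log c$ for fixed $\varepsilon$. For $c=1$, the
quantile $2434$ reported by Kurth and Tasche is close to $d$, and nothing is
gained. The improvement concerns books whose quantile is large compared with
their single exposures.

\section{Conclusion}

The $\VaR$- and $\ES$-contributions in CreditRisk$^+$ can be computed with
guaranteed accuracy at a cost that is nearly linear in the size of the input and
in the degrees of the segment polynomials. Under SETH, the exponents of the
number of segments and of the largest exposure cannot be lowered. The model
itself, with its Poisson approximation and banded exposures, is unchanged. The
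power of $B$ that our proof yields is large, and we have not tried to optimize
it. The algorithm has not been implemented, so the portfolio size at which it
overtakes the FFT in practice remains to be determined.

\appendix

\section{Proof of Theorem \ref{th:main}}\label{app:main}

The proof combines several known devices. These are inversion on a smaller
circle \citep{AW92}, local Taylor expansions obtained by FFT \citep{AD96,Moroz21},
subdivision by a test of Pellet type \citep{BSSY18}, the two tree passes of the
fast multipole method \citep{GR87}, and exact integration of linear phases
\citep{Filon28}. Lemma \ref{le:phase} joins a classical inequality for negative
definite functions \citep[cf.][]{BF75} with the second-difference argument of
\citet{Whitney57}.

\subsection*{The Fourier integral}

In this appendix, $B$ includes the summand $\log_2(t+2)$. Let $T$ be the power
of two with $t+2\le T<2(t+2)$, and put $r=1-1/T$. We substitute
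$z=re^{2\pi ix}$ and regard $U_0$, $f_j$ and $h_j$ as functions of the real
variable $x$. It is convenient to add an artificial segment with
\[
 f_{N+1}=T(1-z)=1+(T-1)(1-e^{2\pi ix}),\qquad\alpha_{N+1}=m_{N+1}=1,
\]
and to define
\[
 \Psi=U_0+\sum_{j=1}^{N+1}\alpha_j\log f_j .
\]
Since $\Re U_0\ge0$ and $\Re f_j\ge1$, we have $|e^{-\Psi}|\le1$ and
$|h_j|\le1$. The sequence $F_j(s)$ has the generating function
$h_jG/(1-z)=Th_je^{-\Psi}$. Cauchy's formula gives, for all integers $s$,
\begin{equation}\label{eq:cauchy}
 F_j(s)=Tr^{-s}\int_0^1h_j(x)\,e^{-\Psi(x)}\,e^{-2\pi isx}\,dx .
\end{equation}
For $s\le t$ we have $Tr^{-s}\le4T$.

\subsection*{Two lemmas}

\begin{lemma}\label{le:phase}
Suppose that $\Re\Psi\le R$ on a compact interval $J$. Let $\chi$ be the affine
function that agrees with $\Psi$ at the endpoints of $J$. Then
$|\Psi-\chi|\le8R$ on $J$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the convex cone of functions
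\[
 u(x)=c_0+\sum_{k\ge1}c_k\,(1-e^{2\pi ikx}),\qquad c_k\ge0,\quad\sum_kc_k<\infty .
\]
It contains $U_0$ and all $f_j-1$. If $u\in\mathcal L$, write
$1+u=(1+\sum_{k\ge0}c_k)(1-w)$. Then $w$ has non-negative Fourier coefficients
and $w(0)<1$. Hence
\[
 \log(1+u)=\log(1+c_0)+\sum_{n\ge1}\frac{w(0)^n-w^n}{n}\ \in\ \mathcal L .
\]
It follows that $\Psi\in\mathcal L$.

Let $c_k$ now be the coefficients of $\Psi$, and put
$\rho(x)=\frac12\sum_{k\ge1}c_k|1-e^{2\pi ikx}|^2$. Then $\rho\le\Re\Psi$. For
$x$ and $x+y$ in $J$ we get
\[
 \rho(y)=\tfrac12\sum_{k\ge1}c_k\bigl|e^{2\pi ik(x+y)}-e^{2\pi ikx}\bigr|^2
 \le2\rho(x+y)+2\rho(x)\le4R,
\]
and therefore
\[
 |\Psi(x+y)-2\Psi(x)+\Psi(x-y)|
 =\Bigl|2\sum_{k\ge1}c_ke^{2\pi ikx}(1-\cos2\pi ky)\Bigr|\le2\rho(y)\le8R .
\]
The function $g=\Psi-\chi$ has the same second differences as $\Psi$. Let $|g|$
attain its maximum over $J$ at $x$, and let $y$ be the distance from $x$ to the
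nearer endpoint. Both points $x\pm y$ lie in $J$, and $g$ vanishes at one of
them. Thus $2|g(x)|\le|g(x)|+8R$.
\end{proof}

A \emph{cell} is a closed dyadic subinterval $[x_0,x_0+w]$ of $[0,1]$. Its
\emph{depth} is $\log_2(1/w)$, and its \emph{local variable} is
$v=(x-x_0)/w\in[0,1]$. We write $\|P\|$ for the sum of the moduli of the
coefficients of a polynomial $P$.

\begin{lemma}\label{le:sub}
Let $P$ be a polynomial of degree at most $n$, $n\ge1$, with $\Re P\ge\frac12$
on $[0,1]$. Call a cell good if the expansion $\sum_ka_kv^k$ of $P$ in its local
variable satisfies $|a_k|\le3^{-k}|a_0|$ for all $k\ge1$. Starting from $[0,1]$,
halve every cell that is not good. This process stops at depth at most
$H=\lceil\log_2(6n\|P\|)\rceil$, with at most $1+7n^2H$ cells. On each of them,
$|P/a_0-1|\le\frac12$.
\end{lemma}

\begin{proof}
On the cell $[x_0,x_0+w]$ we have $|a_0|\ge\frac12$ and $|a_k|\le(nw)^k\|P\|$.
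Since $\|P\|\ge\frac12$, the cell is good if $w\le1/(6n\|P\|)$. This bounds the
depth. Next,
\[
 \frac{P(x_0+wv)}{a_0}=\prod_\zeta\Bigl(1+\frac{wv}{x_0-\zeta}\Bigr),
\]
where $\zeta$ runs through the complex zeros of $P$. If all zeros have distance
at least $3nw$ from $x_0$, then $|a_k/a_0|\le\binom nk(3n)^{-k}\le3^{-k}$, and
the cell is good. So at most $n(6n+1)\le7n^2$ cells of any given depth are
halved. The last assertion follows from $\sum_{k\ge1}3^{-k}=\frac12$.
\end{proof}

\subsection*{The algorithm}

A complex number is \emph{short} if its real and imaginary parts are binary
fractions with $B^{O(1)}$ digits. A \emph{spline} is a partition of $[0,1]$ into
cells of depth $B^{O(1)}$, together with one polynomial per cell in the local
variable. The polynomials have degree $B^{O(1)}$ and short coefficients, and
continuity is not required. The \emph{size} of a spline is the number of its
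cells. Its \emph{tree} consists of all cells that contain one of these, and has
fewer than twice as many nodes.

Restricting such a polynomial to a subcell of depth $B^{O(1)}$ can be done
exactly in time $B^{O(1)}$, and it leaves the coefficients short. The test in
Lemma \ref{le:sub} is exact after squaring. Hence Lemma \ref{le:sub}, applied on
every cell of a spline with real part at least $\frac12$, multiplies the size by
at most $B^{O(1)}$ and costs $B^{O(1)}$ per cell. The elementary functions that
occur below can be evaluated to $B^{O(1)}$ digits in time $B^{O(1)}$
\citep{Brent76}. As there is a fixed number of steps, all exponents are
absolute.

Put $a=N+2+\sum_{j=1}^N\alpha_j$. Let $\eta=2^{-\Lambda}$ be the largest power
of two below $\varepsilon/(C_0aT)$, where $C_0$ is a large absolute constant.
Then $\Lambda=O(B)$.

\paragraph{Step 1: the segment polynomials.}
For $0\le j\le N+1$, let $M_j$ be the power of two with
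$8(m_j+1)\le M_j<16(m_j+1)$. The cells of length $1/M_j$ are the \emph{base
cells} of segment $j$. For $0\le\nu\le m_j+1$ we have $2\pi\nu/M_j<1$. On the
$k$-th base cell, where $x=(k+v)/M_j$, Taylor's formula thus gives
\begin{equation}\label{eq:taylor}
 \Bigl|e^{2\pi i\nu x}-e^{2\pi i\nu k/M_j}\sum_{n<D}
 \frac{(2\pi i\nu/M_j)^n}{n!}\,v^n\Bigr|\le\frac1{D!} .
\end{equation}
Each of the functions $U_0,f_1,\dots,f_{N+1}$ has the form
$\sum_{\nu\le m_j}c_\nu e^{2\pi i\nu x}$ with $\sum_\nu|c_\nu|\le2^{O(B)}$.
Choose $D=O(B)$ such that $(1+\sum_\nu|c_\nu|)/D!\le\eta/2$ for all of them.

Insert the expansion from \eqref{eq:taylor}. For fixed $n$, the coefficients of
$v^n$ on all $M_j$ base cells form one discrete Fourier transform of length
$M_j$. So $D$ FFTs per segment suffice. Each of the $\log_2M_j=O(B)$ stages of
an FFT multiplies absolute errors by at most a constant, so that $O(B)$ digits
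are enough. In time $(K+d)B^{O(1)}$ we obtain splines of sizes $M_j$ that differ
from $U_0,f_1,\dots,f_{N+1}$ by at most $\eta$.

\paragraph{Step 2: logarithms and reciprocals.}
Let $P$ be the spline for $f_j$. Then $\Re P\ge\frac12$, and both
$|\log P-\log f_j|$ and $|1/P-1/f_j|$ are at most $2\eta$. Refine $P$ by Lemma
\ref{le:sub}. On each resulting cell, $u=P/a_0-1$ satisfies $|u|\le\frac12$, and
\[
 \log P=\log a_0-\sum_{n\ge1}\frac{(-u)^n}n,\qquad
 \frac1P=\frac1{a_0}\sum_{n\ge0}(-u)^n .
\]
All logarithms are principal, since $P$ and $a_0$ lie in the right half-plane.
Truncate both series after $\Lambda$ terms, multiply the first by $\alpha_j$,
and round the coefficients. This yields a spline for $\alpha_j\log f_j$ with
error $O((1+\alpha_j)\eta)$ and a spline $\widetilde h_j$ for $1/f_j$ with error
$O(\eta)$. They have the same partition, of size $m_jB^{O(1)}$. We put
$\widetilde h_0=1$ on the base cells of segment $0$.

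\paragraph{Step 3: the sum.}
The union of the trees of all segments has $dB^{O(1)}$ nodes. Attach each
polynomial of the splines for $U_0$ and $\alpha_j\log f_j$ to its cell, adding
those that belong to the same cell. Then go through the tree from the root. At
each inner node, restrict the polynomial stored there to the two halves and add
it to the polynomials stored at these. The leaves now carry a spline
$\widetilde\Psi$ with
\[
 |\widetilde\Psi-\Psi|=O(a\eta),\qquad\text{in particular}\quad
 |\widetilde\Psi-\Psi|\le\tfrac12 .
\]
The work is $B^{O(1)}$ per node. No factor $N$ arises, because a polynomial is
added only once, at its own cell.

\paragraph{Step 4: the exponential.}
The spline $P=1+\Re\widetilde\Psi$ is at least $\frac12$. Refine it by Lemma
\ref{le:sub}, so that $a_0/2\le P\le3a_0/2$ on each cell. We define an
approximation $\Phi$ of $e^{-\Psi}$ cell by cell.

If $a_0\ge2\Lambda+3$, then $\Re\Psi\ge\Lambda$ on the cell. Hence
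$|e^{-\Psi}|\le\eta$, and we put $\Phi=0$.

Otherwise $\Re\Psi\le3\Lambda+4$ on the cell. Let $\sigma+\tau v$ be the real
affine function that agrees with $\Im\widetilde\Psi$ at $v=0$ and $v=1$, and
write
\[
 \widetilde\Psi=i(\sigma+\tau v)+Q(v).
\]
Then $|\Re Q|\le3\Lambda+5$. By Lemma \ref{le:phase},
$|\Im Q|\le8(3\Lambda+4)+1$. So $|Q|=O(\Lambda)$ on the cell, although $\tau$
may be very large. Consequently $O(\Lambda)$ terms of the exponential series
approximate $e^{-Q}$ to within $\eta$. Multiplying by $e^{-i\sigma}$ and
rounding, we obtain a polynomial $Z$ of degree $B^{O(1)}$ with short
coefficients and $|Z(v)e^{-i\tau v}-e^{-\widetilde\Psi}|\le2\eta$. We put
$\Phi=Z(v)e^{-i\tau v}$.

As $|e^{-\widetilde\Psi}-e^{-\Psi}|\le2|\widetilde\Psi-\Psi|$, in both cases
\begin{equation}\label{eq:Phi}
 |\Phi-e^{-\Psi}|=O(a\eta).
\end{equation}
The partition of $\Phi$ has $dB^{O(1)}$ cells and refines those of all
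$\widetilde h_j$.

\paragraph{Step 5: moments.}
Put $g(x)=\Phi(x)e^{-2\pi itx}$. For every node $J$ of the tree of $\Phi$, with
local variable $v$, we compute
\[
 \mu_{J,n}=\int_Jg(x)\,v^n\,dx,\qquad0\le n\le D+\max_j\deg\widetilde h_j .
\]
On a leaf $[x_0,x_0+w]$ these are zero or explicit linear combinations of the
integrals $E_n=\int_0^1v^ne^{-i\omega v}dv$, where $\omega=\tau+2\pi tw$ and
$n\le B^{O(1)}$. For $|\omega|\le2$ we use the power series of $E_n$. For
$|\omega|\ge1$ we use
\[
 E_0=\frac{1-e^{-i\omega}}{i\omega},\qquad
 E_n=\frac{nE_{n-1}-e^{-i\omega}}{i\omega},
\]
which loses only $O(\log(n+1)!)=B^{O(1)}$ digits. Thus the leaf moments can be
found to $B^{O(1)}$ digits in time $B^{O(1)}$ each. For a node $J$ with left
half $J'$ and right half $J''$,
\[
 \mu_{J,n}=2^{-n}\mu_{J',n}+2^{-n}\sum_{l=0}^n\binom nl\mu_{J'',l}.
\]
One pass from the leaves to the root gives all moments. The error at a node is
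at most the sum of the largest errors at its two halves.

\paragraph{Step 6: the windows.}
Fix $j\le N$. For the $k$-th base cell of segment $j$, with local variable $v$,
and for $n<D$, let $y_{kn}$ be the integral of $\widetilde h_j\,g\,v^n$ over
that cell. Every cell of $\widetilde h_j$ is a node of the tree of $\Phi$, and
on it $\widetilde h_jv^n$ is a polynomial with short coefficients. Hence all
$y_{kn}$ are obtained from the stored moments in time $m_jB^{O(1)}$. Taking
$B^{O(1)}$ digits in Step 5 makes their errors smaller than $\eta/(DM_j)$.

By \eqref{eq:taylor} and \eqref{eq:Phi}, for $0\le\nu\le m_j+1$,
\[
 \int_0^1h_je^{-\Psi}e^{-2\pi i(t-\nu)x}dx
 =\sum_{n<D}\frac{(2\pi i\nu/M_j)^n}{n!}\sum_{k<M_j}y_{kn}\,e^{2\pi i\nu k/M_j}
 +O(a\eta).
\]
The inner sums are $D$ further FFTs of length $M_j$. By \eqref{eq:cauchy}, we
obtain all $F_j(t-\nu)$ with error $O(aT\eta)$, which is at most $\varepsilon$
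if $C_0$ is large enough. Summed over the segments, the cost of the six steps is
$(K+d)B^{O(1)}$. This proves Theorem \ref{th:main}. \qed

\subsection*{The compound gamma model}

By \eqref{eq:giese}, Equation \eqref{eq:cauchy} holds with the same functions
$h_j$ as before and with
\[
 \Psi=U_0+\log f_{N+1}+\beta\log f_* ,
\]
where $\beta=\alpha_*$ for $j=0$ and $\beta=\alpha_*+1$ for $j\ge1$. We run the
algorithm once for each of the two values of $\beta$. Since
$f_*-1\in\mathcal L$, we have $\Re f_*\ge1$ and $\Psi\in\mathcal L$, so that
Lemma \ref{le:phase} applies. Steps 1--3 give a spline for $f_*$ of size
$dB^{O(1)}$. Step 2, applied to this spline, gives one for $\beta\log f_*$, and
Step 3 adds the two remaining terms. The resulting partition still refines those
of all $\widetilde h_j$. The errors grow by a factor $2^{O(B)}$, which is
absorbed in the choice of $\eta$. Steps 4--6 are unchanged. This completes the
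proof of Theorem \ref{th:corr}. \qed

\section{Proof of Theorem \ref{th:lower}}\label{app:lower}

An instance of Subset Sum asks whether some subset of given positive integers
adds up to a given target. We use the following result of
\citet[Corollary~1 of the arXiv version]{ABHS22}.

\begin{quote}
Assuming SETH, for all $\gamma,\zeta>0$ there is a $c>0$ such that no algorithm
decides in time $O(N^{1+\gamma-\zeta})$ whether at least one of $N$ given
instances of Subset Sum is solvable, where each instance has at most
$c\log_2N$ numbers and a target $O(N^\gamma)$.
\end{quote}

We may assume $\xi\le\frac12$. Take $\zeta=\gamma\xi/2$, the corresponding $c$,
and an integer $k\ge\max\{2,2c/\gamma\}$. Implied constants now depend on these
parameters.

\paragraph{The exposures.}
Let $T_1,\dots,T_N$ be the targets, and let $Y=O(N^\gamma)$ be the maximum of
these and $\lceil N^\gamma\rceil$. Split the numbers of instance $j$ into $k$
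groups of almost equal size. For each group, list its subset sums that do not
exceed $T_j$, including $0$. Add $Y-T_j$ to all entries of the first list. Each
list has at most $2N^{\gamma/2}$ entries, all in $[0,Y]$. Instance $j$ is
solvable if and only if one can choose one entry from each of its lists with
total $Y$.

Put $\kappa=k+1$ and $Y'=kY+1$. For each entry $y$ of list $l$ of instance $j$,
create an obligor in segment $j$ with exposure
\[
 y+Y'(\kappa^{l-1}+\kappa^k),\qquad\text{and let}\qquad
 t=Y+Y'\Bigl(\sum_{l=1}^k\kappa^{l-1}+k\kappa^k\Bigr).
\]
There are $n=O(N^{1+\gamma/2})$ obligors. Denote their total loss by $L'$.

Since $t<(k+1)Y'\kappa^k$, the event $L'=t$ involves at most $k$ defaults,
counted with multiplicity. Their entries $y$ add up to less than $Y'$, and hence
to exactly $Y$. Comparing digits in base $\kappa$ shows that there is exactly
one default for each list number $l$. Conversely, any such choice of $k$
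obligors gives the loss $t$. The obligors may, however, come from different
segments.

\paragraph{The probabilities.}
Give every obligor the intensity $\alpha$ in its own segment, and let
$\alpha_j=\alpha$ for all $j$, where
\[
 \alpha=\frac1{1000\,k!\,(1+n)^{2k}} .
\]
If segment $j$ has $n_j$ obligors, their default numbers have the joint
generating function $(1+n_j-\sum_Az_A)^{-\alpha}$. Consider the event that
$l\ge1$ specified obligors default once each and the others in the segment do
not default. Its probability, divided by that of no default in the segment, is
\[
 \frac{\alpha(\alpha+1)\cdots(\alpha+l-1)}{(1+n_j)^l}
 \ \in\ \bigl[\alpha(1+n)^{-l},\ \alpha\,l!\bigr].
\]
Put $R=\Pr[L'=t]/\Pr[L'=0]$ and $R_0=\alpha(1+n)^{-k}$. If some instance is
solvable, then $R\ge R_0$. If none is, each of the at most $n^k$ ways of losing
$t$ involves at least two segments. In that case
$R\le n^k\alpha^2k!\le R_0/1000$.

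\paragraph{The contribution.}
Add an obligor $X$ with exposure $t$ and purely idiosyncratic intensity $0.1$,
so that $L=L'+tI_X$. As $\Pr[L'>0]\le n\alpha\le0.001$, we have
\[
 F(t-1)\le e^{-0.1}<0.905,\qquad F(t)\ge0.999\cdot1.1\,e^{-0.1}>0.994 .
\]
At both levels $0.99$ and $0.991$, therefore, $q=t$ and $\Delta\ge0.003$. The
event $L=t$ occurs if either $I_X=1$ and $L'=0$, or $I_X=0$ and $L'=t$. Hence
\[
 C_X^{(\VaR_{0.99})}=\frac t{1+10R}.
\]
This is at most $t(1-5R_0)$ if some instance is solvable, and at least
$t(1-R_0/100)$ otherwise. The tolerance $\varepsilon=R_0$ separates the two
cases.

The portfolio is constructed in time $N^{1+\gamma/2}(\log N)^{O(1)}$. It has
$K=n+1$, $B=O(\log N)$ and $N^\gamma\le m=t=O(N^\gamma)$. An algorithm as in the
theorem would thus decide the $N$ instances in time
\[
 \bigl(N^{1+\gamma/2}+N^{(1+\gamma)(1-\xi)}\bigr)(\log N)^{O(1)}
 =O(N^{1+\gamma-\zeta}),
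\]
a contradiction. An algorithm for one segment could be applied to the portfolio
built from each instance separately. This would take time
$N\bigl(N^{\gamma/2}+N^{\gamma(1-\xi)}\bigr)(\log N)^{O(1)}$, which is again
$O(N^{1+\gamma-\zeta})$.

Finally, since the two levels have the same quantile, \eqref{eq:es} gives
\[
 C_X^{(\VaR_{0.99})}=10\,C_X^{(\ES_{0.99})}-9\,C_X^{(\ES_{0.991})}.
\]
Both $\ES$-contributions are $O(t)$. Computing them with a relative error that
is a small constant times $R_0/t$ therefore separates the two cases as well, and
$B$ is still $O(\log N)$. \qed

\end{document}
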